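\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The Hopf problem for the nonlocal mean curvature]
{Immersed hypersurfaces with constant nonlocal mean curvature: the Hopf problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface integral defines the nonlocal mean curvature of order
$\alpha\in(0,1)$ of an oriented immersed hypersurface of $\R^N$. We prove that
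a closed immersed hypersurface without overlapping sheets on which this
curvature is constant is a round sphere, for every $N$, every $\alpha$ and every
topology. The result persists in the presence of a singular set of dimension
less than $N-1-\alpha$. Thus the examples of Hsiang, Wente and Kapouleas have no
nonlocal counterpart. We also show that a connected noncompact solution always
bounds a set, and that periodic solutions in a cylinder or a slab are embedded
and symmetric.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Let $N\geq2$ and $0<\alpha<\beta\leq1$. Let $M$ be a nonempty oriented
$(N-1)$-manifold without boundary, possibly disconnected, and let $f:M\to\R^N$
be a proper immersion, locally of class $C^{1,\beta}$. We denote by $\nu$ its
unit normal, by $d\sigma$ its area element and by $\Sigma=f(M)$ its image. We
always assume that
\begin{equation}\label{eq:growth}
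\int_M(1+|f|)^{1-N-\alpha}\,d\sigma<\infty .
\end{equation}
The Nonlocal Mean Curvature (NMC) of $f$ is the absolutely convergent integral
\begin{equation}\label{eq:H}
H(x):=-\frac2\alpha\int_M\frac{(x-f(p))\cdot\nu(p)}{|x-f(p)|^{N+\alpha}}\,d\sigma(p).
\end{equation}
If $f$ is the inclusion of the boundary of a set $E$, with its outer normal, this
is the usual NMC
\begin{equation}\label{eq:HE}
H_E(x)=\textrm{PV}\int_{\R^N}\frac{1_{E^c}(y)-1_E(y)}{|x-y|^{N+\alpha}}\,dy,
\qquad x\in\partial E.
\end{equation}
Minlend, Niang and Thiam point out in \cite{MNT} that the surface integral makes
sense for any orientable hypersurface, whether or not it is a boundary.

\textit{We call $f$ a Constant Nonlocal Mean Curvature (CNMC) immersion if $H$
is constant on $\Sigma$. We say that $f$ has no overlaps if two disjoint nonempty
open subsets of $M$ never have the same image.} The last condition allows
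self-intersections of any order, transversal or not. It only prevents an open
piece of hypersurface from being covered twice.

The curvature \eqref{eq:HE} is the first variation of the fractional perimeter
of Caffarelli, Roquejoffre and Savin \cite{CRS}. Its study has been guided by
the classical theory of constant mean curvature. Alexandrov's theorem \cite{Al}
was carried over by Cabr\'e, Fall, Sol\`a-Morales and Weth \cite{CFSW} and by
Ciraolo, Figalli, Maggi and Novaga \cite{CFMN}: a smooth bounded set with CNMC is
a ball. See Bucur and Fragal\`a \cite{BF} for measurable sets. Analogues of
Delaunay's unduloids were found in \cite{CFSW,CFW1}, and the related variational
problem is studied in \cite{DPDV,CCM,AB}. Lattices of near-spheres were built in
\cite{CFW2}, and multiply-periodic perturbations of slabs in \cite{MNT}.

All these works concern boundaries of sets. In the classical theory the picture
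changes when self-intersections are allowed. Hopf \cite{Ho} proved that an
immersed two-sphere with constant mean curvature in $\R^3$ is round, and asked
whether this holds for all closed surfaces. It does not. Wente \cite{We} found
tori, Kapouleas \cite{Ka1,Ka2} surfaces of every higher genus, and Hsiang
\cite{Hs} nonround spheres for $N\geq4$. We know of no earlier work on the
nonlocal version of Hopf's question. Our main result shows that it has the
opposite answer.

\begin{theorem}\label{th:hopf}
Let $N\geq2$ and $\alpha\in(0,1)$. Let $M$ be compact and let $f:M\to\R^N$ be a
CNMC immersion with no overlaps. Then $f$ is an embedding onto a round sphere.
\end{theorem}

Two sheets interact strongly where they meet. One could therefore expect
nonlocal Wente tori to exist, but with corners or cusps along their
self-intersections. Our second result excludes this as well. By a \emph{closed
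singular hypersurface} we mean a nonempty compact set $\Sigma\subset\R^N$,
together with a closed subset $Z$, such that:
\begin{itemize}
\item[(a)] $\Sigma\setminus Z$ is an embedded hypersurface, locally of class
$C^{1,\beta}$, dense in $\Sigma$, and with a continuous unit normal $\nu$;
\item[(b)] $Z$ has Hausdorff dimension less than $N-1-\alpha$, and
$\cH^{N-1}(\Sigma\cap B_r(x))\leq Cr^{N-1}$ for all balls;
\item[(c)] there is a bounded function $w:\R^N\to\Z$ with compact support such
that $Dw=-\nu\,\cH^{N-1}|_\Sigma$.
\end{itemize}
The function $w$ is the \emph{winding number} of $\Sigma$. It may take many
values, of both signs. Since $N-2<N-1-\alpha$, self-intersections, edges, cusps
and branch points of codimension two may all be put into $Z$. We define $H$ on
$\Sigma\setminus Z$ by \eqref{eq:H}, integrating over $\Sigma\setminus Z$. No
equation is imposed on $Z$.

\begin{theorem}\label{th:singular}
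Let $\Sigma$ be a closed singular hypersurface such that $H$ is constant on
$\Sigma\setminus Z$. Then $\Sigma=\partial B$ and $w=\pm1_B$ for a ball $B$.
\end{theorem}

We now turn to noncompact hypersurfaces. A proper immersion also has an integer
winding number $w$, defined up to a constant by $Dw=-f_*(\nu\,d\sigma)$; see
Section \ref{s:NMC}.

\begin{theorem}\label{th:complete}
Let $f$ be a proper CNMC immersion with no overlaps.
\begin{itemize}
\item[(i)] Every point of $\Sigma$ lies on an odd number of sheets, and these
sheets are pairwise transversal.
\item[(ii)] Suppose that $M$ is connected, or that $w$ is bounded. Then, up to an
additive constant, $w=1_E$ for an open set $E$ with $\partial E=\Sigma$, and
$H=H_E$ on $\Sigma$.
\end{itemize}
\end{theorem}

Every odd number $m$ occurs in (i). Indeed, the boundary of
$\{\textrm{Re}\,(x_1+ix_2)^m>0\}$ consists of $m$ oriented hyperplanes, and its
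NMC vanishes by symmetry. Such crossings disappear in the following periodic
setting. We write $x=(s,\zeta)\in\R^{N-k}\times\R^k$.

\begin{corollary}\label{cor:periodic}
Let $1\leq k\leq N-1$ and let $f$ be a proper CNMC immersion with no overlaps.
Suppose that $\Sigma\subset\{|\zeta|\leq R\}$ and that $\Sigma$, with its
orientation, is invariant under a lattice $\Lambda$ of full rank in $\R^{N-k}$.
Then $f$ is an embedding. Moreover, either $k=1$ and $\Sigma$ is a hyperplane, or
$\Sigma$ bounds a set which, up to a translation and a null set, is
$$
E_u=\{(s,\zeta)\,:\,|\zeta|<u(s)\}
$$
for a $\Lambda$-periodic function $u\geq0$.
\end{corollary}

For $k=N-1$ this says that Delaunay's nodoids, unlike his unduloids, have no
nonlocal counterpart. For $k=1$ it says that the sets $E_u$, among which the
solutions of \cite{MNT} are sought, account for all nonflat multiply-periodic
solutions in a slab, immersed ones included.

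Some assumption on overlaps is needed. The orientation cover of a nonorientable
hypersurface, such as Boy's surface, has $H\equiv0$ because its sheets cancel in
pairs. For analytic immersions this is the only obstruction.

\begin{corollary}\label{cor:analytic}
Let $M$ be compact and connected, and let $f$ be a real analytic immersion with
constant NMC $c\neq0$. Then $f$ is a covering of a round sphere. In particular it
is an embedding if $N\geq3$.
\end{corollary}

We do not settle the case of nonanalytic immersions that overlap only in part.
Nor do we treat the curvature of \cite{PPS}, which counts crossings modulo two
and differs from \eqref{eq:H} on hypersurfaces that are not boundaries.

The proofs rest on writing $H$ as a fractional Laplacian of $w$, evaluated on the
jump set. For Theorem \ref{th:singular} we slice $\Sigma$ by parallel lines and
integrate the equation against weights that are chosen line by line. A first
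choice shows that $w$ has the sign of $H$. A second one shows that all chords of
the superlevel sets of $w$ have their midpoints on one hyperplane. No maximum
principle is used here, which is why $Z$ can be ignored. For Theorem
\ref{th:complete} we blow up at a multiple point, and then compare sheets at
different levels of $w$ by sliding one onto the other.

Several ideas are borrowed. The second weight is a velocity field of the kind
used in Brock's continuous Steiner symmetrization \cite{Br}. Its use for
stationary points of nonlocal energies, and the sign of the interaction
\eqref{eq:F} between two intervals, come from Carrillo, Hittmeir, Volzone and Yao
\cite{CHVY}; see also \cite{GPSY}. The sliding argument is in the spirit of
Frankel's theorem \cite{Fr}, and the removal of $Z$ is a capacity argument;
compare \cite{Ki} for nonlocal minimal graphs. For embedded boundaries, the
symmetry in Corollary \ref{cor:periodic} is what one expects from the moving
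planes of \cite{CFSW,CFMN}.

Section \ref{s:NMC} relates $H$ to the winding number. In Section \ref{s:self} we
analyse the self-intersections and prove Theorem \ref{th:complete}. Section
\ref{s:proof} contains the proofs of Theorems \ref{th:hopf} and
\ref{th:singular} and of the two corollaries. Two technical estimates are
postponed to Section \ref{s:estimates}.

\section{The NMC operator of immersed hypersurfaces}\label{s:NMC}

\subsection{The winding number}
Let $f$ be a proper immersion and $x_0\in\Sigma$. The set $f^{-1}(x_0)$ has a
finite number $m$ of points. Small disjoint neighbourhoods of them are mapped
onto embedded \emph{sheets} $S_1,\dots,S_m$, whose union agrees with $\Sigma$
near $x_0$. We call $x_0$ \emph{simple} if $m=1$, and we denote by $Z$ the closed
set of the other points of $\Sigma$. Let $\nu_j$ be the normal of $S_j$ at $x_0$
and $T_j=\nu_j^\perp$. Let $d_j$ be the signed distance to $S_j$, positive on the
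side to which $\nu$ points.

Near $x_0$, the measure $-f_*(\nu\,d\sigma)$ is the gradient of
$-\frac12\sum_j\sgn d_j$. Being locally a gradient, it is the gradient of a
function $w$ on $\R^N$. The function $e^{2\pi iw}$ is locally constant almost
everywhere, so we may take $w$ integer valued. Let $\ow(x)$ be the limit of the
averages of $w$ on $B_r(x)$ as $r\to0$. With $\sgn0=0$, we have
\begin{equation}\label{eq:local}
\ow(x)=\ow(x_0)-\frac12\sum_{j=1}^m\sgn d_j(x)\qquad\textrm{for $x$ near $x_0$.}
\end{equation}
We take $w=\ow$ outside $\Sigma$. For $x\in\Sigma$ we call $\ow(x)$ the
\emph{level} of $x$. It belongs to $\frac m2+\Z$ if $x$ lies on $m$ sheets. For a
closed singular hypersurface, \eqref{eq:local} holds with $m=1$ near every point
of $\Sigma\setminus Z$.

\subsection{The NMC operator}
Let $K_0(z)=|z|^{-N-\alpha}$. For $\eps>0$ let
$K_\eps=\min(K_0,\eps^{-N-\alpha})$. When $w$ is bounded we put
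\begin{align*}
H_\eps(x)&:=2\int_{\R^N}(\ow(x)-w(y))K_\eps(x-y)\,dy,\\
\mu(x,r)&:=\int_{S^{N-1}}(\ow(x)-w(x+r\theta))\,d\theta .
\end{align*}

\begin{lemma}\label{lem:volume}
Let $w$ be bounded. Let $x$ be any point of an immersed hypersurface $\Sigma$, or
a point of $\Sigma\setminus Z$ in the singular case. Then
\begin{equation}\label{eq:volume}
H(x)=2\int_0^\infty\frac{\mu(x,r)}{r^{1+\alpha}}\,dr=\lim_{\eps\to0}H_\eps(x).
\end{equation}
If $\Sigma\cap B_\rho(x)$ consists of one sheet and $\rho\leq1$, then
\begin{equation}\label{eq:dom}
|H_\eps(x)|\leq C\rho^{-\alpha}\qquad\textrm{for all $\eps>0$,}
\end{equation}
where $C$ depends only on $N,\alpha,\beta$, $\sup|w|$ and the $C^{1,\beta}$ bounds
of the sheet.
\end{lemma}

\begin{proof}
Apply \eqref{eq:local} at $x$. The function $\sgn d_j(x+r\theta)$ equals the odd
function $\sgn(\theta\cdot\nu_j)$ outside a set of $\theta$ of measure
$O(r^\beta)$. Hence $|\mu(x,r)|\leq Cr^\beta$ for small $r$, and for all $r<\rho$
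in the situation of \eqref{eq:dom}. Also $\mu$ is bounded. Since $\beta>\alpha$
and $K_\eps\leq K_0$, polar coordinates and dominated convergence give
\eqref{eq:dom} and the second equality in \eqref{eq:volume}.

The field $Y(y)=(x-y)K_0(x-y)$ has divergence $\alpha K_0(x-y)$. Apply the
Gauss--Green formula to $(w-\ow(x))Y$ in $A=B_R(x)\setminus B_r(x)$. For almost
all small $r$ and large $R$ we get
$$
-\int_AY\cdot Dw=\alpha\int_A(w(y)-\ow(x))K_0(x-y)\,dy
+O(r^{\beta-\alpha})+O(R^{-\alpha}).
$$
The left hand side tends to $-\frac\alpha2H(x)$ as $r\to0$ and $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f$ be a proper immersion with bounded $w$, and let $T$ be an isometry of
$\R^N$ with $w\circ T\geq w-1$ almost everywhere. If $a$ and $b=Ta$ lie on
$\Sigma$ and $\ow(a)=\ow(b)+1$, then $H(a)>H(b)$.
\end{lemma}

\begin{proof}
We have
$$
H_\eps(a)-H_\eps(b)=2\int_{\R^N}\big(1-w(y)+w(Ty)\big)K_\eps(a-y)\,dy .
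$$
The bracket is nonnegative. It does not vanish almost everywhere, because $w$
and $w\circ T$ have the same essential supremum. So the integral is positive, and
it does not decrease as $\eps\downarrow0$.
\end{proof}

The next result describes the interaction between nearby sheets. It is proved in
Section \ref{s:estimates}. We set
$\gamma:=\frac2\alpha\int_{\R^{N-1}}(1+|z|^2)^{-(N+\alpha)/2}dz$.

\begin{proposition}\label{prop:expansion}
Let $f$ be a proper immersion and $x_0\in\Sigma$. For $x$ near $x_0$,
\begin{equation}\label{eq:expansion}
H(x)=-\gamma\sum_{j\,:\,x\notin S_j}\frac{\sgn d_j(x)}{|d_j(x)|^\alpha}+O(1).
\end{equation}
For a finite union of oriented hyperplanes $S_j$, the formula holds in all of
$\R^N$ and without the term $O(1)$.
\end{proposition}

\section{Properties of the self-intersections}\label{s:self}

\subsection{Unions of hyperplanes}

\begin{lemma}\label{lem:planes}
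Consider $m\geq2$ distinct oriented hyperplanes, with normals $\nu_j$. Suppose
that the NMC of their union vanishes at all simple points.
\begin{itemize}
\item[(i)] The hyperplanes are not all parallel.
\item[(ii)] If they contain a common $(N-2)$-dimensional linear subspace, then
$\sum_j\sgn(y\cdot\nu_j)=0$ at every simple point $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the hyperplanes are parallel, or as in (ii). Then $w$ is a step
function $u(t)$ of one variable, with finitely many jumps, all of size one. The
variable is a height $t\in\R$ in the first case and an angle $t\in\R/2\pi\Z$ in
the second. Shifts of $t$ are isometries of $\R^N$.

We claim that all jumps have the same level. If not, choose two jumps $t_a,t_b$
of different levels at minimal distance $d$. There is no jump between them, so
their levels differ by one. Say that $t_a$ has the higher level. In an open
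interval of length $d$ all jumps have the same level, so $u$ takes at most two
consecutive values there. Hence $u(t+t_b-t_a)\geq u(t)-1$ for almost every $t$.
Lemma \ref{lem:compare} gives two simple points with different values of $H$.
This contradiction proves the claim.

In the parallel case the claim says that the orientations alternate. On the
highest hyperplane, \eqref{eq:expansion} is then an alternating sum of $m-1$
terms with strictly decreasing absolute values. It is not zero, which proves (i).
In case (ii), the claim says that $\sum_j\sgn(y\cdot\nu_j)$ is the same at all
simple points. Being odd in $y$, it vanishes.
\end{proof}

\subsection{Study of the multiple points}

\begin{proposition}\label{prop:local}
Let $f$ be a proper immersion with no overlaps, and suppose that $H$ is locally
bounded on $\Sigma$. Then the sheets through any point are pairwise transversal,
their number is odd, and $\ow$ is locally constant on $\Sigma$.
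\end{proposition}

\begin{proof}
Let $x_0=0$ lie on $m\geq2$ sheets. By Proposition \ref{prop:expansion},
\begin{equation}\label{eq:bounded}
\Big|\sum_{j\,:\,x\notin S_j}\frac{\sgn d_j(x)}{|d_j(x)|^\alpha}\Big|\leq C
\qquad\textrm{for $x\in\Sigma$ near $0$.}
\end{equation}

\emph{Step 1: transversality.} Suppose that, after a rotation, the set
$I=\{j:T_j=\R^{N-1}\times\{0\}\}$ has at least two elements. For $j\in I$ write
$\nu_j=\sigma_je_N$, and let $S_j$ be the graph of $\varphi_j$. As there are no
overlaps, the closed sets $\{\varphi_i=\varphi_j\}$, $i\neq j$, have empty
interior. So we can choose $z_n\to0$ in $\R^{N-1}$ such that the heights
$\varphi_j(z_n)$, $j\in I$, are distinct, and such that
$|(z_n,0)\cdot\nu_j|\geq c_1|z_n|$ for $j\notin I$, with a fixed $c_1>0$.

Let $\delta_n=o(|z_n|)$ be the smallest gap between these heights. Pass to a
subsequence along which it is attained by a fixed pair of indices $i_0,i_1$, and
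along which the limits
$$
t_j=\lim_{n\to\infty}\frac{\varphi_j(z_n)-\varphi_{i_0}(z_n)}{\delta_n}
\in[-\infty,\infty],\qquad j\in I,
$$
exist. The set $J$ of indices with finite $t_j$ contains $i_0$ and $i_1$, and the
$t_j$, $j\in J$, are at mutual distance at least one.

Fix $i\in J$ and let $x_n=(z_n,\varphi_i(z_n))$. For $j\in I$ we have
$d_j(x_n)=(1+o(1))\sigma_j(\varphi_i-\varphi_j)(z_n)$. For $j\notin I$ we have
$|d_j(x_n)|\geq c_1|z_n|/2$ when $n$ is large. Multiplying \eqref{eq:bounded} by
$\delta_n^\alpha$, we obtain in the limit
$$
\sum_{j\in J\setminus\{i\}}\sigma_j\frac{\sgn(t_i-t_j)}{|t_i-t_j|^\alpha}=0
\qquad\textrm{for all $i\in J$.}
$$
This contradicts Lemma \ref{lem:planes}(i).

\emph{Step 2: blow-up.} The hyperplanes $T_j$ are now distinct. Put
\begin{equation}\label{eq:w0}
w_0(y):=-\frac12\sum_{j=1}^m\sgn(y\cdot\nu_j).
\end{equation}
Let $y\in T_i$ lie on no other $T_j$. Choose $x_r(y)\in S_i$ with
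$x_r(y)=ry+o(r)$ as $r\downarrow0$. Then $d_j(x_r(y))=r\,y\cdot\nu_j+o(r)$.
Multiplying \eqref{eq:bounded} by $r^\alpha$, we see that the NMC of
$\bigcup_jT_j$ vanishes at $y$. Moreover, by \eqref{eq:local},
\begin{equation}\label{eq:levels}
\ow(x_r(\pm y))=\ow(0)\pm w_0(y)\qquad\textrm{for small $r$.}
\end{equation}

\emph{Step 3: the level is locally constant.} We argue by induction on the number
of sheets. At simple points the claim follows from \eqref{eq:local}. Let
$L=\bigcap_jS_j$, and fix $i$ and $y$ as in Step 2. By the induction hypothesis,
$\ow$ is locally constant on $S_i\setminus L$ near $0$.

Suppose first that the normals span a space of dimension at least three. Choose
$j,l$ with $\nu_i,\nu_j,\nu_l$ independent. Then $S_i\cap S_j\cap S_l$ is a $C^1$
submanifold of codimension two in $S_i$. So $0$ has a small neighbourhood $V$ in
$S_i$ such that $V'=V\setminus(S_j\cap S_l)$ is connected. Thus $\ow$ is constant
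on $V'$. Both points $x_r(\pm y)$ lie in $V'$, so the constant is $\ow(0)$ by
\eqref{eq:levels}.

Suppose next that the normals span a plane. Then $w_0(y)=0$ by Step 2 and Lemma
\ref{lem:planes}(ii). Take $j\neq i$ and a small neighbourhood $V$ of $0$ in
$S_i$ such that $V'=V\setminus S_j$ has two components. One contains $x_r(y)$ and
the other contains $x_r(-y)$. By \eqref{eq:levels}, again $\ow=\ow(0)$ on $V'$.

In both cases $V'$ is dense in $V$, so $\ow=\ow(0)$ on $V\setminus L$. The same
holds on $L$ by \eqref{eq:local}. Since $i$ is arbitrary, the induction is
complete. Finally, the points $x_r(y)$ are simple. Hence $\ow(0)\in\frac12+\Z$,
and $m$ is odd.
\end{proof}

In the situation of Proposition \ref{prop:local}, $Z$ is locally a finite union
of $C^1$ submanifolds of codimension two. In particular it disconnects no ball,
and almost every line of a given direction misses it. Near a simple point of
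level $\ell$ we have $(w-\ell)^2=\frac14$ almost everywhere, and $w$ is locally
constant outside $\Sigma$. This gives the following two facts.
\begin{itemize}
\item[(F1)] Let $B$ be a ball or $\R^N$. If $\Sigma\cap B$ is nonempty and all its
points have level $\ell$, then $w\in\{\ell\pm\frac12\}$ in $B\setminus\Sigma$.
\item[(F2)] Let a segment miss $Z$ and have its endpoints outside $\Sigma$. If all
points of $\Sigma$ on it have the same level, then the values of $w$ at its
endpoints differ by at most one.
\end{itemize}

\subsection{Comparison of different components}

\begin{proposition}\label{prop:global}
Let $f$ be a proper CNMC immersion with no overlaps and with bounded $w$. Then
$\ow$ is constant on $\Sigma$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{prop:local}, the nonempty set
$$
\cP=\{(x,y)\in\Sigma\times\Sigma\,:\,\ow(x)>\ow(y)\}
$$
is closed. Let $\langle x\rangle=(1+|x|^2)^{1/2}$. For small $\tau>0$, let $(x,y)$
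minimize $|x-y|+\tau^2\langle x\rangle$ on $\cP$. The distance $d=|x-y|>0$ stays
bounded as $\tau\to0$, so we may assume that $\tau<\frac14$ and $\tau^2d\leq1$. By
minimality, $|x'-y'|\geq d-\tau^2|x'-x|$ for all $(x',y')\in\cP$. Therefore
\begin{equation}\label{eq:sep}
\begin{gathered}
\textrm{points of $\Sigma\cap B_{2d/\tau}(x)$ with different levels}\\
\textrm{are at distance at least $(1-2\tau)d$.}
\end{gathered}
\end{equation}
In particular the level is constant on $\Sigma\cap B_{d/2}(x)$ and on
$\Sigma\cap B_{d/2}(y)$. Below, $C$ and $c_0$ are positive constants that depend
only on $N$, $\alpha$ and $\sup|w|$.

\emph{Step 1: small scales.} Let $g(z)=|z-y|+\tau^2\langle z\rangle$. Then
$|\nabla g(x)|\geq\frac12$ and $D^2g\leq3/d$ in $B_{d/2}(x)$. So $\{g<g(x)\}$
contains a ball $B'$ of radius $d/6$ with $x\in\partial B'$. Likewise $B_d(x)$
contains a ball $B''$ of radius $d/6$ with $y\in\partial B''$. By minimality,
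$\Sigma$ meets neither ball. All sheets through $x$ are thus tangent to $B'$, so
$x$ is simple by transversality. So is $y$.

The open segment from $x$ to $y$ meets $B'$ and $B''$. It does not meet $\Sigma$:
for a point $z\in\Sigma$ on it, one of the pairs $(x,z)$, $(z,y)$ would belong to
$\cP$ and contradict minimality. Hence $w$ has the same value on $B'$ and $B''$.
Since $\ow(x)>\ow(y)$, this value is $\ow(x)-\frac12=\ow(y)+\frac12$.

By (F1), $\ow(x)-w\geq-\frac12$ in $B_{d/2}(x)$, while $\ow(x)-w=\frac12$ in $B'$.
The opposite statements hold at $y$. It follows that $\mu(x,r)\geq-Cr/d$ and
$\mu(y,r)\leq Cr/d$ for $r<d/2$. Let $\theta\in(0,\frac12)$. The kernel
$K_0-K_{\theta d}$ is nonnegative and vanishes outside $B_{\theta d}$. So
\eqref{eq:volume} gives
\begin{equation}\label{eq:near}
0=H(x)-H(y)\geq H_{\theta d}(x)-H_{\theta d}(y)-C\theta^{1-\alpha}d^{-\alpha}.
\end{equation}

\emph{Step 2: large scales.} Let $\widetilde y=x+(1-2\tau)(y-x)$ and
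$$
q(z)=1-w(x+z)+w(\widetilde y+z).
$$
We have $\ow(x)-\ow(y)=1$, $|y-\widetilde y|=2\tau d$ and
$\|\nabla K_{\theta d}\|_{L^1}=C(\theta d)^{-1-\alpha}$. Hence
\begin{equation}\label{eq:far}
H_{\theta d}(x)-H_{\theta d}(y)\geq2\int_{\R^N}qK_{\theta d}\,dz
-C\tau\theta^{-1-\alpha}d^{-\alpha}.
\end{equation}
By \eqref{eq:sep} and (F2), $q\geq0$ almost everywhere in $B_{d/\tau}$. Also, for
$R\geq1$,
$$
\int_{B_{Rd}}q\,dz\geq|B_{Rd}|-CR^{N-1}d^N .
$$
Fix $R$ so large that the right hand side is at least $\frac12|B_{Rd}|$. For
$\tau<1/R$ we get
$$
\int_{\R^N}qK_{\theta d}\,dz\geq(c_0-C\tau^\alpha)d^{-\alpha}.
$$
Together with \eqref{eq:near} and \eqref{eq:far}, this yields
$c_0\leq C(\theta^{1-\alpha}+\tau\theta^{-1-\alpha}+\tau^\alpha)$. Choosing first
$\theta$ and then $\tau$ small, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Part (i) is contained in Proposition \ref{prop:local}. In part (ii), $\ow$ is
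constant on $\Sigma$. This follows from Proposition \ref{prop:local} if $M$ is
connected, and from Proposition \ref{prop:global} if $w$ is bounded. Adding an
integer to $w$, we make the constant $\frac12$. By (F1), $w=1_E$ outside $\Sigma$
for an open set $E\subset\R^N\setminus\Sigma$ with $\partial E\subset\Sigma$. The
simple points lie in $\partial E$ and are dense in $\Sigma$, so
$\partial E=\Sigma$. Now \eqref{eq:volume} reduces to \eqref{eq:HE}.
\end{proof}

\section{Proof of Theorems \ref{th:hopf} and \ref{th:singular}}\label{s:proof}

\subsection{An integral inequality}
We treat two situations together. In both, $H=c$ on $\Sigma\setminus Z$.
\begin{itemize}
\item[(A)] $\Sigma$ is a closed singular hypersurface. We put $k=N$ and
$\Lambda=\{0\}$.
\item[(B)] $\Sigma$ is as in Corollary \ref{cor:periodic}, and $w$ is bounded,
$\Lambda$-periodic and zero for $|\zeta|>R$.
\end{itemize}

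Fix a unit vector $e\in\{0\}\times\R^k$. Write $x=(x',t)\in e^\perp\times\R$ and
$\pi_e(x)=x'$. Let $Q\subset e^\perp$ be the product of a bounded fundamental
domain of $\Lambda$ with $\R^k\cap e^\perp$. In case (A) this means $Q=e^\perp$.

Call $x'$ \emph{good} if the line $\pi_e^{-1}(x')$ misses $Z$ and is nowhere
tangent to $\Sigma$. The good points form an open set. It has full measure, by
the area formula and because $\cH^{N-1}(Z)=0$. A good line meets $\Sigma$ in a
finite set $\Sigma_{x'}$, which depends continuously on $x'$. At each of its
points, $w(x',\cdot)$ jumps by $\pm1$. For Borel functions $\phi\geq0$ the area
formula reads
\begin{equation}\label{eq:area}
\int_Q\sum_{x\in\Sigma_{x'}}\phi(x)\,dx'
=\int_{\Sigma\cap\pi_e^{-1}(Q)}\phi\,|\nu\cdot e|\,d\cH^{N-1}.
\end{equation}
In particular $n(x'):=\#\Sigma_{x'}$ is integrable on $Q$. For a bounded
Lipschitz function $\eta$ on $e^\perp$ we put
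$$
D^\alpha\eta(x'):=\int_{e^\perp}\frac{|\eta(x')-\eta(y')|}{|x'-y'|^{N-1+\alpha}}\,dy'.
$$
The following lemma is proved in Section \ref{s:estimates}.

\begin{lemma}\label{lem:cutoff}
In case (A), for almost every $e\in S^{N-1}$ there are Lipschitz functions
$\eta_j:e^\perp\to[0,1]$, vanishing near $\pi_e(Z)$, such that $\eta_j\to1$ almost
everywhere and $\int_{e^\perp}n\,D^\alpha\eta_j\,dx'\to0$.
\end{lemma}

In case (A) we call these directions \emph{admissible}. In case (B) every unit
vector of $\{0\}\times\R^k$ is called admissible.

\begin{proposition}\label{prop:ineq}
Let $e$ be admissible, and let $\xi$ be a bounded $\Lambda$-periodic Borel
function on $\Sigma$. For $\eps\geq0$ and good $x'\neq y'$ define
$$
a_\eps(x',y'):=2\sum_{x\in\Sigma_{x'}}\xi(x)\int_\R
\big(\ow(x)-w(y',t)\big)K_\eps\big(x-(y',t)\big)\,dt
$$
and $b_\eps(x',y'):=a_\eps(x',y')+a_\eps(y',x')$. If $b_\eps\geq0$ for all
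$\eps>0$, then
\begin{equation}\label{eq:ineq}
\frac12\int_Q\int_{e^\perp}b_0(x',y')\,dy'dx'
\leq c\int_Q\sum_{x\in\Sigma_{x'}}\xi(x)\,dx'.
\end{equation}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:abound}
|a_\eps(x',y')|\leq Cn(x')\int_\R K_\eps(x'-y',t)\,dt
\leq\frac{Cn(x')}{|x'-y'|^{N-1+\alpha}} .
\end{equation}
By the first inequality, $a_\eps$ is integrable on $Q\times e^\perp$ for $\eps>0$.
Let $\eta=\eta_j$ in case (A) and $\eta\equiv1$ in case (B). By Fubini's theorem,
$$
J_\eps:=\int_Q\int_{e^\perp}\eta(x')a_\eps(x',y')\,dy'dx'
=\int_Q\eta(x')\sum_{x\in\Sigma_{x'}}\xi(x)H_\eps(x)\,dx'.
$$
We claim that
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}J_\eps=c\int_Q\eta(x')\sum_{x\in\Sigma_{x'}}\xi(x)\,dx'.
\end{equation}
By \eqref{eq:volume} and \eqref{eq:area}, it suffices to dominate $H_\eps$. In
case (A), the part of $\Sigma$ lying over the support of $\eta$ is a compact
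subset of $\Sigma\setminus Z$. There $H_\eps$ is uniformly bounded by
\eqref{eq:dom}. In case (B), near any point of $\Sigma$, \eqref{eq:dom} gives
$|H_\eps|\leq C(1+\sum_{l\neq i}|d_l|^{-\alpha})$ on the sheet $S_i$. By Theorem
\ref{th:complete}(i), $|d_l|$ is comparable on $S_i$ to the distance from the
hypersurface $S_i\cap S_l$ of $S_i$. Since $\alpha<1$, the bound is locally
integrable. This proves \eqref{eq:limit}.

Now write
$$
\eta(x')=\min\{\eta(x'),\eta(y')\}+(\eta(x')-\eta(y'))_+ .
$$
If an integrable function on $Q\times e^\perp$ is invariant under the diagonal
action of $\Lambda$, its integral does not change when $x'$ and $y'$ are
exchanged. Using this and \eqref{eq:abound}, we get
$$
J_\eps\geq\frac12\int_Q\int_{e^\perp}\min\{\eta(x'),\eta(y')\}\,b_\eps\,dy'dx'
-C\int_Qn\,D^\alpha\eta\,dx'.
$$
We let $\eps\to0$, using \eqref{eq:limit} and Fatou's lemma. In case (B) this
gives \eqref{eq:ineq}. In case (A) we then let $j\to\infty$, using Lemma
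\ref{lem:cutoff} and Fatou's lemma once more.
\end{proof}

\subsection{Two choices of the weight}
In the next two proofs $x'\neq y'$ are good and $\kappa(t):=K_\eps(x'-y',t)$. This
function is even and nonincreasing in $|t|$. It is strictly decreasing in $|t|$
when $\eps=0$.

\begin{lemma}\label{lem:sign}
In case (A), if $w$ takes a positive value outside $\Sigma$, then $c>0$.
\end{lemma}

\begin{proof}
Let $\ell\geq1$ be the maximum of $w$ on $\R^N\setminus\Sigma$, and fix an
admissible $e$. Let $P$ be the set of good $x'$ such that $w(x',\cdot)$ takes the
value $\ell$. It is bounded and has positive measure. For $x'\in P$ let
$$
v(x')=\sup\{t\,:\,w(x',t)=\ell\}.
$$
The point $(x',v(x'))$ lies on $\Sigma$ and has level $\ell-\frac12$. Let $\xi=1$
at these points and $\xi=0$ elsewhere.

If $y'\in P$, then $2\ell-1-2w(y',t)\geq\sgn(t-v(y'))$ for almost every $t$. So for
$x',y'\in P$,
$$
a_\eps(x',y')\geq\int_\R\sgn(t-v(y'))\,\kappa(v(x')-t)\,dt
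=2\int_0^{v(x')-v(y')}\kappa(t)\,dt .
$$
The right hand side is antisymmetric, hence $b_\eps\geq0$ on $P\times P$. If
$x'\in P$ and $y'\notin P$, then $2\ell-1-2w(y',\cdot)\geq1$ and $a_\eps(y',x')=0$.
Hence $b_\eps(x',y')\geq\int_\R\kappa>0$. If neither point is in $P$, then
$b_\eps=0$. Thus Proposition \ref{prop:ineq} applies and gives $0<c\,|P|$.
\end{proof}

\begin{lemma}\label{lem:mid}
In case (A) or (B), suppose that $w\geq0$, and let $e$ be admissible. Then there
is $t_e\in\R$ such that, for almost every $x'$, the function $w(x',t_e+\cdot)$ is
even and nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
For good $x'$, let $\cI(x')$ be the family of the components of all the sets
$\{t:w(x',t)\geq j\}$, $j=1,2,\dots$, where $w$ is read as $\ow$ at the jumps. Then
$w(x',\cdot)=\sum_{I\in\cI(x')}1_I$ almost everywhere. Write
$I=(p_I-r_I,p_I+r_I)$. Since all jumps have size one, each point of $\Sigma_{x'}$
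is an endpoint of exactly one $I$. The two endpoints of $I$ have the same level
$j-\frac12$. Define
$$
\xi(x',p_I\pm r_I):=\pm p_I .
$$
Then $\sum_{\Sigma_{x'}}\xi=0$, and the terms containing $\ow$ cancel in $a_\eps$.
We are left with
$$
a_\eps(x',y')=2\sum_{I\in\cI(x')}\sum_{J\in\cI(y')}p_I\,F(I,J),
$$
where
\begin{align}
F(I,J)&:=\int_J\big(\kappa(p_I-r_I-t)-\kappa(p_I+r_I-t)\big)\,dt\nonumber\\
&=\int_{|r_I-r_J|}^{r_I+r_J}\big(\kappa(p_I-p_J-t)-\kappa(p_I-p_J+t)\big)\,dt .
\label{eq:F}
\end{align}
To check the last equality, let $\Gamma$ be a primitive of $\kappa$ and
$p=p_I-p_J$. Both integrals equal
$$
\Gamma(p-r_I+r_J)+\Gamma(p+r_I-r_J)-\Gamma(p-r_I-r_J)-\Gamma(p+r_I+r_J).
$$

By \eqref{eq:F}, $F(J,I)=-F(I,J)$ and $(p_I-p_J)F(I,J)\geq0$. The inequality is
strict if $\eps=0$ and $p_I\neq p_J$. Therefore
$$
b_\eps(x',y')=2\sum_{I,J}(p_I-p_J)F(I,J)\geq0,
$$
and Proposition \ref{prop:ineq} gives $b_0=0$ almost everywhere. So for almost
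every $(x',y')$ we have $p_I=p_J$ for all $I\in\cI(x')$ and $J\in\cI(y')$. The
family $\cI(y')$ is nonempty on a set of positive measure. By Fubini's theorem
there is thus a number $t_e$ such that, for almost every $x'$, all intervals of
$\cI(x')$ are centred at $t_e$.
\end{proof}

Under the assumption $w\geq0$, translate $\Sigma$ so that $\int\zeta\,w\,dx=0$,
where the integral is over a period cell (over $\R^N$ in case (A)). Then $t_e=0$
for every admissible $e$. These directions are dense in $S^{k-1}$, and isometries
act continuously on $L^1_{loc}$. So $w$ is invariant under all reflections of the
variable $\zeta$, hence under $O(k)$. With the monotonicity in Lemma
\ref{lem:mid}, we conclude that, up to a null set,
\begin{equation}\label{eq:radial}
w(s,\zeta)\textrm{ is a nonincreasing function of $|\zeta|$ for each $s$.}
\end{equation}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{th:singular}]
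Reversing the orientation changes the signs of both $w$ and $c$. By Lemma
\ref{lem:sign}, $w$ therefore cannot take values of both signs. We may assume
that $w\geq0$. By \eqref{eq:radial}, after a translation,
$$
w=\sum_{j=1}^\ell1_{B_{r_j}}\qquad\textrm{with }r_1\geq\dots\geq r_\ell>0 .
$$
The set $\Sigma$ is the support of $Dw$, so it is the union of these spheres. The
radii are distinct because the jumps have size one.

Let $h>0$ be the NMC of the unit ball. At a point
$x\in\partial B_{r_\ell}\setminus Z$ we have
$2(\ow(x)-w)\geq1_{B_{r_\ell}^c}-1_{B_{r_\ell}}$. By \eqref{eq:volume},
$c\geq hr_\ell^{-\alpha}$. At a point $x\in\partial B_{r_1}\setminus Z$ we have
$2(\ow(x)-w)\leq1_{B_{r_1}^c}-1_{B_{r_1}}$, so $c\leq hr_1^{-\alpha}$. Hence
$r_1\leq r_\ell$, and $\ell=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hopf}]
By Proposition \ref{prop:local}, the set $Z$ of multiple points has dimension at
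most $N-2$. The winding number is bounded and constant outside a ball, and we take
this constant to be zero. So $\Sigma$ is a closed singular hypersurface. By
Theorem \ref{th:singular} it is a round sphere. A sphere does not contain two
transversal sheets, hence $f$ is injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
The function $w$ is constant on each component of $\{|\zeta|>R\}$, and $Dw$ is
periodic. So $w$ is periodic and bounded. By Theorem \ref{th:complete} we may
assume that $w=1_E$.

Suppose first that $k=1$ and that $E$ contains exactly one component of
$\{|\zeta|>R\}$, say the lower one. At a highest point of $\Sigma$, the set $E$ is
contained in a touching half-space, so $c\geq0$ by \eqref{eq:HE}. At a lowest
point we get $c\leq0$. Thus $c=0$, and $E$ coincides with that half-space. By
transversality, $f$ is injective.

In all other cases we may replace $E$ by its complement if necessary, so that
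$w=0$ for $|\zeta|>R$. We are then in case (B), and \eqref{eq:radial} shows that
$E$ has the form $E_u$.

It remains to prove that $Z$ is empty. Otherwise fix an admissible $e$, and let
$x_0$ maximize $x\cdot e$ on $Z$. For any two sheets through $x_0$, the
submanifold $S_i\cap S_j$ lies in $Z$. Hence $e$ belongs to its normal space
$\textrm{span}\{\nu_i,\nu_j\}$. So at most one $\nu_j$ is orthogonal to $e$. There
are at least three sheets, and therefore a generic line parallel to $e$ crosses
$\bigcup_jT_j$ at two or more simple points.

For $y\notin\bigcup_jT_j$ and small $r>0$, \eqref{eq:local} gives
$w(x_0+ry)=\frac12+w_0(y)$, with $w_0$ as in \eqref{eq:w0}. So $w_0$ takes only the
values $\pm\frac12$ there, and it is odd. On our line, or on its image under
$y\mapsto-y$, we can thus find three points, in this order, at which $w_0$ equals
$\frac12,-\frac12,\frac12$. Consequently $w$ takes the values $1,0,1$, in this
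order, on an open set of lines parallel to $e$. This contradicts Lemma
\ref{lem:mid}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
Write $p\sim q$ if the sheets of $f$ at $p$ and $q$ pass through the same point
and coincide near it. This equivalence relation is locally the graph of a
diffeomorphism. It is closed in $M\times M$, because two analytic graphs over a
ball that agree on an open set are equal. So its projection onto $M$ is a finite
covering, of some degree $n$. It follows that $M'=M/\!\sim$ is a compact manifold
and that $M\to M'$ is a covering of degree $n$. Moreover $f$ descends to an
immersion $f'$ of $M'$ with no overlaps.

The integer $\sum_{q\sim p}\nu(q)\cdot\nu(p)$ is locally constant in $p$, hence
constant. If two equivalent points had opposite normals, it would equal its own
negative. Then $f_*(\nu\,d\sigma)=0$ and $c=0$, which is excluded. So $\nu$
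descends to $M'$, and $f'$ has constant NMC $c/n$. Theorem \ref{th:hopf} applies
to $f'$.
\end{proof}

\section{Estimates for the NMC operator}\label{s:estimates}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
For $z\in\R^{N-1}$ and $t\in\R$ let $G(z,t)=t(|z|^2+t^2)^{-(N+\alpha)/2}$. Then
$G(z,0)=0$ and, by scaling,
\begin{equation}\label{eq:flat}
-\frac2\alpha\int_{\R^{N-1}}G(z,t)\,dz=-\gamma\,\frac{\sgn t}{|t|^\alpha}
\qquad\textrm{for $t\neq0$.}
\end{equation}
This is the statement for hyperplanes.

In general, the part of $M$ outside the chosen sheets is mapped at a positive
distance from $x_0$. By \eqref{eq:growth}, its contribution to $H(x)$ is bounded
for $x$ near $x_0$.

Consider one sheet $S_j$, and let $\overline x$ be a point of $S_j$ nearest to
$x$. Choose coordinates with $\overline x=0$ and $\nu(\overline x)=e_N$. Then
$x=(0,d)$, where $d=d_j(x)$. There are $r_0,C>0$, independent of $x$, such that
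near $\overline x$ the sheet is the graph of a function $\varphi$ on
$\{|z|<r_0\}$ with
$$
|\varphi(z)|+|z|\,|\nabla\varphi(z)|\leq C|z|^{1+\beta}.
$$
The rest of the sheet gives a bounded contribution. The graph contributes
$$
-\frac2\alpha\int_{|z|<r_0}\left(G(z,d-\varphi(z))
+\frac{z\cdot\nabla\varphi(z)}{(|z|^2+(d-\varphi(z))^2)^{(N+\alpha)/2}}\right)dz .
$$
Since $|\partial_tG|\leq C|z|^{-N-\alpha}$, the integrand differs from $G(z,d)$ by
at most $C|z|^{1+\beta-N-\alpha}$. This is integrable near the origin of
$\R^{N-1}$, because $\beta>\alpha$. Finally
$\int_{|z|>r_0}|G(z,d)|\,dz\leq C|d|$, and \eqref{eq:flat} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
Choose $\lambda\in(0,N-1-\alpha)$ larger than the dimension of $Z$. For each
$j\geq1$, cover the compact set $Z$ by finitely many open balls $B_{r_i}(z_i)$
with $z_i\in Z$ and $\sum_ir_i^\lambda\leq2^{-j}$. For $e\in S^{N-1}$ define
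$$
\chi_i(x')=\min\Big\{1,\Big(\frac{|x'-\pi_ez_i|}{r_i}-1\Big)_+\Big\},
\qquad\eta_j=\min_i\chi_i ,
$$
with $\eta_j\equiv1$ if $Z$ is empty. Then $\eta_j$ is Lipschitz and vanishes near
$\pi_e(Z)$. The set $\{\eta_j\neq1\}$ has measure at most
$C\sum_ir_i^{N-1}\leq C2^{-j}$. Hence $\eta_j\to1$ almost everywhere.

The function $\chi_i$ is $r_i^{-1}$-Lipschitz and equals one outside a ball of
radius $2r_i$. Therefore
$$
D^\alpha\eta_j(x')\leq\sum_iD^\alpha\chi_i(x')
\leq C\sum_ir_i^{-\alpha}\Big(1+\frac{|x'-\pi_ez_i|}{r_i}\Big)^{1-N-\alpha}.
$$
We now average over the direction. For $x\neq0$ we have $|\pi_ex|=|x|\sin\vartheta$,
where $\vartheta$ is the angle between $x$ and $e$. So
\begin{align*}
\int_{S^{N-1}}\Big(1+\frac{|\pi_ex|}r\Big)^{1-N-\alpha}de
&\leq C\int_0^{\pi/2}\Big(1+\frac{|x|\vartheta}r\Big)^{1-N-\alpha}\vartheta^{N-2}\,d\vartheta\\
&\leq C\min\Big\{1,\frac{r^{N-1}}{|x|^{N-1}}\Big\}.
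\end{align*}
By the area bound in (b) and a dyadic decomposition, for $z\in\Sigma$ and $r<1$,
$$
\int_\Sigma\min\Big\{1,\frac{r^{N-1}}{|y-z|^{N-1}}\Big\}\,d\cH^{N-1}(y)
\leq Cr^{N-1}(1+|\log r|).
$$
Combining the last three estimates with \eqref{eq:area}, we find
\begin{align*}
\int_{S^{N-1}}\int_{e^\perp}n\,D^\alpha\eta_j\,dx'\,de
&\leq C\sum_ir_i^{N-1-\alpha}(1+|\log r_i|)\\
&\leq C\sum_ir_i^\lambda\leq C2^{-j}.
\end{align*}
This is summable in $j$. Hence $\int_{e^\perp}n\,D^\alpha\eta_j\,dx'\to0$ for almost
every $e$.
\end{proof}

\end{document}
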